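\documentclass{article}
\begin{document}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\def\R{{\bf R}}
\def\U{{\cal U}}
\def\tN{\widetilde{N}}

\begin{center}
{\Large \bf Analytically integrable Hamiltonians are nowhere dense
in the uniform topology}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\section{Introduction and main results}

We prove that nonintegrability of a Hamiltonian system can be
forced by the values of its Hamiltonian alone, with no condition on
the derivatives, and that this is the typical case.

\begin{theorem}
Let $M$ be a real-analytic symplectic manifold of dimension
$2n \geq 4$, let $\Omega \subset M$ be a nonempty open set, and let
$C>0$. The space of continuous functions on $M$ contains a set $\U$,
open and dense in the uniform topology, such that

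i) no real-analytic Hamiltonian from $\U$ is analytically
integrable, even on $\Omega$;

ii) the flow of every $C^\infty$ Hamiltonian from $\U$ has a compact
invariant subset of $\Omega$ on which its topological entropy
exceeds $C$;

iii) for every continuous function $H_0$ and all $R>\varepsilon>0$
there is a function $H_1$ with $\sup|H_1-H_0|=R$ such that $\U$
contains the ball of radius $R-\varepsilon$ about $H_1$.
\end{theorem}

Let us fix the terminology and describe what was known.

An {\it analytic integrable system} on an open subset of $M^{2n}$ is
a real-analytic map $F=(F_1,\dots,F_n)$ whose components are in
involution and have independent differentials on a dense open set.
Its singularities are arbitrary. A {\it leaf} of the system is a
connected component of a level set of $F$. A Hamiltonian $H$ is
{\it analytically integrable} if $H=F_1$ for such a system. (On a
connected domain, a nonconstant Hamiltonian with $n$ independent
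commuting analytic integrals can be substituted for one of them.)
For $n=1$ every nonconstant analytic Hamiltonian on a connected
surface is integrable, so the restriction on the dimension in
Theorem 1 is necessary. We denote by $h(H;X)$ the supremum of the
topological entropies of the flow of $H$ on compact invariant
subsets of $X$.

The genericity of nonintegrability was established by Siegel
\cite{Siegel} for analytic germs at an equilibrium and by Markus and
Meyer \cite{MM} in the $C^\infty$ topology. These results concern
topologies which control derivatives, and they leave open the
question:

\medskip

1) is every Hamiltonian a uniform limit of analytically integrable
ones?

\medskip

\noindent
A result in the positive direction is due to Treschev \cite{Tre}.
Under suitable assumptions on an equilibrium, an analytic
Hamiltonian on $\R^{2n}$ becomes integrable after adding an analytic
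term which vanishes there to a prescribed order.

A second question concerns the phase space itself. Every symplectic
manifold carries $n$ commuting $C^\infty$ functions which are
independent on a dense open set \cite{Fom}, but they are built from
cutoff functions. So one asks:

\medskip

2) does every analytic symplectic manifold carry an analytic
integrable system with compact leaves?

\medskip

Both questions have negative answers, for a common reason. Let $N$
be a closed connected $C^\infty$ Lagrangian submanifold of $M$. By a
{\it tube} about $N$ we mean a compact neighbourhood $W$ of $N$
which is identified, by a $C^\infty$ symplectomorphism fixing $N$,
with the disc bundle $\{|p| \leq 1\} \subset T^\ast N$ of some
Riemannian metric $g$ on $N$. Tubes exist by Weinstein's
neighbourhood theorem. Let $\tN$ be the universal covering of $N$,
let $x \in \tN$, and put
$$
v(g) = \lim_{r \to \infty} \frac{1}{r} \log
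\# \{ \gamma \in \pi_1(N) :\ d(x,\gamma x) < r \}.
$$
This number is positive exactly when $\pi_1(N)$ grows exponentially.
A group is {\it virtually abelian} if it has an abelian subgroup of
finite index.

\begin{theorem}
Let $W$ be a tube about $N$. Then

i) every $C^\infty$ Hamiltonian $H$ satisfies
$$
h(H;W) \geq \Big( \min_{\partial W} H - \max_N H \Big)\, v(g),
\eqno{(1)}
$$
provided that the difference in the brackets is positive;

ii) if $\pi_1(N)$ is not virtually abelian, then every analytic
integrable system defined near $W$ has a leaf which meets both $N$
and $\partial W$.
\end{theorem}

\begin{corollary}
Let $N$ be a closed connected analytic manifold whose fundamental
group is not virtually abelian. Then every analytic integrable
system on $T^\ast N$ has a noncompact leaf.
\end{corollary}

\begin{corollary}
If a leaf of an analytic integrable system is a closed $C^\infty$
Lagrangian submanifold, then its fundamental group is virtually
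abelian, however degenerate the integrals are along it.
\end{corollary}

Corollary 1 answers question 2) in every dimension $2n \geq 4$.
Corollary 2 restricts the smooth degenerate singular fibres
discussed in \cite[Section 2]{BMMT}.

The closest predecessors of statement ii) of Theorem 2 are the
theorems of Kozlov \cite{Koz}, for surfaces, and of Taimanov
\cite{Tai}, in all dimensions: a closed manifold with an
analytically integrable geodesic flow has a virtually abelian
fundamental group. We use Taimanov's idea of cutting the phase space
into finitely many subanalytic toroidal domains. His proof also
needs the existence of geodesics in all homotopy classes. In our
setting the energy levels need not be convex, starshaped, or of
contact type.

Estimate (1) extends the inequalities of Dinaburg \cite{Din} and
Manning \cite{Man} for geodesic flows. Positivity of entropy on
starshaped levels is due to Macarini and Schlenk \cite{MS}, and
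entropy which survives $C^0$-small changes of a Riemannian metric
was studied in \cite{ADMM}. The principle that a $C^0$ inequality
forces trajectories is also known. Under essentially our hypothesis,
noncontractible periodic orbits were found by Biran, Polterovich,
and Salamon \cite{BPS} and by Weber \cite{Web}, and chords between
Lagrangian submanifolds were obtained from similar inequalities by
Entov and Polterovich \cite{EP}. Proposition 1 below is a statement
of this kind for trajectories with both ends prescribed on the
universal covering.

It was recently proved that analytic integrability forces zero
entropy, for geodesic flows \cite{CJ,LLZ} and on compact regular
energy levels \cite{LLZ}. We do not use these theorems, and
statement ii) of Theorem 2 also covers groups of subexponential
growth, for which (1) gives nothing.

Two limitations should be stated. First, the manifolds in Corollary
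1 are open, and we do not decide question 2) for closed symplectic
manifolds. Second, we do not exclude $C^\infty$ integrability. In
fact, statement ii) of Theorem 2 and Corollary 1 are false for
$C^\infty$ integrals: Bolsinov and Taimanov \cite{BT} constructed a
$C^\infty$ integrable geodesic flow on a closed analytic manifold
with exponentially growing fundamental group.

\section{Trajectories in a tube and the topological entropy}

We write Hamilton's equations as $\dot q = \partial H/\partial p$,
$\dot p = -\partial H/\partial q$. Let $Q$ be a closed connected
Riemannian manifold. We call a $C^\infty$ function $G$ on $T^\ast Q$
a {\it well of depth} $E>0$ if its support lies in $\{|p|<1\}$ and
$G=-E$ on a neighbourhood of the zero section.

We need one result from symplectic topology, due to Oh \cite{Oh};
for its generating function counterpart see \cite{Vit}. Fix
$y \in Q$. To every compactly supported $C^\infty$ Hamiltonian
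$K_t$, $0 \leq t \leq 1$, on $T^\ast Q$ one can assign a number
$c(K)$ so that

a) $c(K)$ equals the action $\int_0^1 (p\dot q - K_t)\,dt$ of some
trajectory of $K$ which starts on the zero section and ends on
$T^\ast_y Q$;

b) for any two such Hamiltonians,
$$
c(K) - c(K') \leq \int_0^1 \max (K'_t - K_t)\, dt .
$$

\noindent
(Property a) passes from generic Hamiltonians to all of them by b)
and compactness.) In particular, $c$ is continuous in the uniform
norm, and $K' \leq K$ implies $c(K') \geq c(K)$.

\begin{lemma}
Let $G$ be a well of depth $E$ on $T^\ast Q$, let $x \neq y$ be
points of $Q$, and let $ET > d(x,y)$. Then some trajectory of $G$
goes from $T^\ast_x Q$ to $T^\ast_y Q$ in time at most $T$.
\end{lemma}

{\sl Proof of Lemma.}
Assume the contrary. All nonconstant trajectories lie in the compact
support of $G$. Hence there is an open ball $B$ about $x$, with
$y \notin B$, such that no trajectory starting over $B$ reaches
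$T^\ast_y Q$ in time at most $T$. Put
$$
\mu = \max \Big| p \frac{\partial G}{\partial p} - G \Big|,
\qquad \Lambda = (E+\mu)T .
$$

We first construct a $C^\infty$ function $w \geq 0$ on $Q$ such that
$$
w(y) < ET, \qquad
|dw(q)| \geq 1 \ \mbox{ whenever } q \notin B
\mbox{ and } w(q) < \Lambda .
\eqno{(2)}
$$
Let $l=d(x,y)$ and choose $k>1$ with $kl<ET$. A shortest geodesic
from $x$ to $y$ is embedded. So it has a neighbourhood with Fermi
coordinates
$$
(s,z), \qquad -\delta \leq s \leq l+\delta, \quad |z| \leq \delta,
$$
in which $x=(0,0)$ and $y=(l,0)$. Take $\delta<l$ so small that
$|\partial/\partial s| \leq k$ on this cylinder and that its part
$s \leq \delta$ lies in $B$. Choose a smooth function
$\alpha \geq 0$ on $[-\delta,l+\delta]$ which equals $ks$ on
$[\delta,l]$, satisfies $\alpha' \geq k$ on $[\delta,l+\delta]$, and
exceeds $\Lambda+2$ at both ends. Choose also a smooth nondecreasing
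function $\theta$ with $\theta(t)=t$ for $t \leq \Lambda$ and
$\theta(t)=\Lambda+1$ for $t \geq \Lambda+2$. Set
$$
w = \theta \Big( \alpha(s) + (\Lambda+3) \frac{|z|^2}{\delta^2} \Big)
$$
on the cylinder and $w=\Lambda+1$ outside it. This function is
smooth, and $w(y)=kl$. A point outside $B$ with $w<\Lambda$ lies in
the cylinder and has $s>\delta$. At such a point
$\partial w/\partial s = \alpha' \geq k$, whence $|dw| \geq 1$.
Thus (2) holds.

Take smooth functions $\rho_1,\rho_2 \geq 0$ with integral $1$,
supported in $(0,\frac12)$ and $(\frac12,1)$ respectively, and a
smooth compactly supported function $\psi \geq 0$ equal to $1$ on
$[0,\,1+\max|dw|]$. For $u=0$ or $u=w$, and $0 \leq \tau \leq T$,
denote by $c(u,\tau)$ the value of $c$ on the Hamiltonian
$$
K_t = -\rho_1(t)\, u(q)\, \psi(|p|) + \tau \rho_2(t)\, G(q,p).
$$
Its flow first moves $(q,0)$ to $(q,du(q))$, with action $u(q)$, and
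then follows the flow of $G$ for time $\tau$. By a),
$$
c(u,\tau) = u(q(0)) + \int_0^\tau (p \dot q - G)\, dt
\eqno{(3)}
$$
for some trajectory of $G$ with $p(0)=du(q(0))$ and $q(\tau)=y$.

The zero section consists of equilibria of $G$, so (3) gives
$c(0,T)=ET$. Since $w \geq 0$, property b) yields
$$
c(w,T) \geq ET .
\eqno{(4)}
$$

Now let $u=w$. By the choice of $B$, the trajectory in (3) has
$q(0) \notin B$. If $w(q(0)) \geq \Lambda$, then
$c(w,\tau) \geq \Lambda - \mu T = ET$. Otherwise $|p(0)| \geq 1$ by
(2), so the trajectory is a fixed point outside the support of $G$.
In this case $q(0)=y$ and $c(w,\tau)=w(y)$.

Therefore the continuous function $\tau \mapsto c(w,\tau)$ takes its
values in the set $\{w(y)\} \cup [ET,\infty)$. It equals $w(y)<ET$
at $\tau=0$, and hence also at $\tau=T$. This contradicts (4), and
the lemma is proved.

\begin{proposition}
Let $G$ be a well of depth $E$ on $T^\ast N$, let $x \neq y$ be
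points of $\tN$, and let $ET>d(x,y)$. Then some trajectory of the
lifted flow goes from $T^\ast_x \tN$ to $T^\ast_y \tN$ in time at
most $T$.
\end{proposition}

{\sl Proof of Proposition.}
We keep the notation $G$ for the lifted function. If $\tN$ is
compact, this is Lemma 1. Otherwise let
$\nu = \max|\partial G/\partial p|$, and let $D_0$ be the closed
ball of radius $d(x,y)+\nu T+1$ about $y$. Enclose $D_0$ in the
interior of a compact connected domain $D \subset \tN$ with smooth
boundary, and let $Q$ be the double of $D$.

Take a smooth function $\beta:Q \to [0,1]$ which is supported in the
interior of $D$ and equals $1$ near $D_0$. Give $Q$ a metric which
agrees with that of $\tN$ near the support of $\beta$. If $G_0$ is
any well of depth $E$ on $T^\ast Q$, then so is
$\beta G + (1-\beta)G_0$. The distance from $x$ to $y$ in $Q$ is at
most $d(x,y)$, so Lemma 1 applies to this well.

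Follow the resulting trajectory backwards from $y$. While its
projection is in $D_0$, it has speed at most $\nu$. Hence the
projection stays in $D_0$, and we have a trajectory of $G$, as
required.

\begin{proposition}
Inequality (1) holds.
\end{proposition}

{\sl Proof of Proposition.}
Choose numbers $a,b$, and $E$ with
$$
\max_N H < a < b < \min_{\partial W} H, \qquad 0<E<b-a .
$$
The set $X = W \cap \{H \leq b\}$ is compact and misses
$\partial W$, so it is invariant under the flow of $H$. Take a
smooth function $\chi$ with $0 \leq \chi' \leq 1$, equal to $-E$ on
$(-\infty,a]$ and to $0$ on $[b,\infty)$. The function $\chi(H)$ on
$W$, extended by zero to $T^\ast N$, is a well of depth $E$. Its
nonconstant trajectories are trajectories of $H$ in $X$, with
velocity multiplied by the constant $\chi'(H) \in (0,1]$.

Fix $x \in \tN$. Let $\Gamma_T$ be the set of all $\gamma \neq 1$ in
$\pi_1(N)$ with $d(x,\gamma x)<ET$. By Proposition 1, for every
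$\gamma \in \Gamma_T$ there is a trajectory $z_\gamma:[0,T] \to X$
of $H$ whose projection to $N$ has a lift $q_\gamma$ starting at $x$
and passing through $\gamma x$.

Let $2\delta$ be the injectivity radius of $N$. Fix a metric on $X$
and a number $\varepsilon>0$ such that points of $X$ at distance at
most $\varepsilon$ have projections at distance at most $\delta$.
Suppose that $z_\gamma$ and $z_{\gamma'}$ remain $\varepsilon$-close
on $[0,T]$. The function $d(q_\gamma(t),q_{\gamma'}(t))$ is
continuous, vanishes at $t=0$, and takes no values in
$(\delta,2\delta)$. So it never exceeds $\delta$, and $\gamma' x$
lies within distance $\delta$ of the curve $q_\gamma$.

The speed of $q_\gamma$ is bounded independently of $\gamma$ and
$T$. Hence, for a given $\gamma$, there are at most $A(T+1)$ such
elements $\gamma'$, where $A$ is a constant. Consequently $X$
contains a $(T,\varepsilon)$-separated set with at least
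$\#\Gamma_T / (A(T+1))$ points, and the entropy of the flow on $X$
is at least $E\,v(g)$. Since $E$ can be taken arbitrarily close to
$\min_{\partial W}H - \max_N H$, the proposition follows.

\medskip

Thus statement i) of Theorem 2 is proved. The constant in (1) is the
best possible, as one sees by taking a metric $g$ of constant
negative curvature and smoothing the function $|p|$ near the zero
section.

\section{Leaves of analytic systems and the fundamental group}

We use the following facts on subanalytic sets \cite{BM,Har}.
Relatively compact subanalytic sets are preserved by finite unions,
intersections, differences, and closures, and by passing to
connected components. The image of a compact subanalytic set under
an analytic map is subanalytic, and so is the preimage of a
subanalytic set. A compact subanalytic set has a finite
triangulation with subanalytic open simplices, in which a given
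subanalytic subset is a union of open simplices.

Let $F$ be an analytic integrable system. By a {\it toroidal domain}
we mean a relatively compact subanalytic set $V$ which is a
connected component of $F^{-1}(U)$ for an open cell
$U \subset \R^n$, and which is homeomorphic to $T^n \times U$. The
next lemma is a local form of the decomposition in \cite{Tai}.

\begin{lemma}
Let $L$ be a compact leaf of $F$. Every neighbourhood of $L$
contains the closure of a relatively compact open set $O \supset L$
with the following properties. There is a closed cube
$I \subset \R^n$ centred at $F(L)$ and disjoint from
$F(\partial O)$, and the open set
$$
O' = O \cap F^{-1}({\rm int}\, I)
$$
contains finitely many toroidal domains whose union is dense in it.
\end{lemma}

{\sl Proof of Lemma.}
Analytic sets are locally connected, so $L$ is open in its level
set. We can therefore choose $O$ so that $\partial O$ misses this
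level set, and then choose $I$. The set
$Y = O \cap F^{-1}(I) = \overline{O} \cap F^{-1}(I)$ is compact. It
is semianalytic, because near each of its points it is defined by
the condition $F \in I$.

Let $\Sigma$ be the image under $F$ of the critical points lying in
$Y$. It is compact and subanalytic, and it has measure zero by
Sard's theorem. Triangulate $I$ compatibly with $\Sigma$. Every open
$n$-simplex $U$ is an open subset of ${\rm int}\, I$ disjoint from
$\Sigma$. The set $Y \cap F^{-1}(U)$ is open and closed in
$F^{-1}(U)$, and $F$ maps it to $U$ by a proper submersion. By the
theorems of Ehresmann and Liouville it has finitely many components,
each homeomorphic to $T^n \times U$. These are toroidal domains.

The complement in $I$ of the open $n$-simplices is nowhere dense.
So is its preimage, since $F$ is a submersion on a dense open set.
The lemma is proved.

\begin{proposition}
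Let $F$ be an analytic integrable system defined near a tube $W$
about $N$. If no leaf meets both $N$ and $\partial W$, then
$\pi_1(N)$ is virtually abelian.
\end{proposition}

{\sl Proof of Proposition.}
Every leaf which meets $N$ lies in the interior of $W$ and is
compact. Apply Lemma 2 to these leaves, with
$\overline{O} \subset {\rm int}\, W$. For each pair $(O,I)$ take a
smooth function $\beta \geq 0$ on $\R^n$ which is supported in
${\rm int}\, I$ and positive at the centre of $I$. The function
equal to $\beta(F)$ on $O$ and to zero elsewhere is smooth, is
supported in $O'$, and is in involution with $F_1,\dots,F_n$.

Since $N$ is compact, some finite sum $f$ of these functions is
positive on $N$. Let $\chi$ be a smooth function with $\chi(0)=0$
and $\chi(t)=-1$ for $t \geq \frac12 \min_N f$. Then $G=\chi(f)$ is
a well of depth $1$. Its flow preserves $F$, and hence it preserves
every toroidal domain. By Lemma 2, the support of $G$ lies in the
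closure of the union of finitely many toroidal domains
$V_1,\dots,V_m \subset W$.

Let $\widetilde W \subset T^\ast \tN$ be the preimage of $W$. Choose
a component $\widetilde V_j$ of the preimage of $V_j$ in
$\widetilde W$. Its stabilizer $A_j \subset \pi_1(N)$ is a
homomorphic image of $\pi_1(V_j)$, so it is abelian, and
$\widetilde V_j / A_j = V_j$.

Triangulate $\overline{V_j}$ so that $V_j$ is a union of open
simplices, and choose one lift to $\widetilde V_j$ of each of them.
There are finitely many such lifts. Each is relatively compact in
$\widetilde W$, since the corresponding closed simplex also lifts to
$\widetilde W$. Hence there is a compact set $P \subset \tN$ such
that, for every $j$, the projection of $\widetilde V_j$ to $\tN$
lies in $A_j P$.

Fix $x \in \tN$, and let $B$ be the closed unit ball about $x$. The
set
$$
S = \{ s \in \pi_1(N) :\ sP \cap B \neq \emptyset \}
$$
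is finite. Let $\gamma \neq 1$ be any element of $\pi_1(N)$. By
Proposition 1, a lifted trajectory of $G$ goes from $T^\ast_x \tN$
to $T^\ast_{\gamma x} \tN$. It is nonconstant, so it lies over the
support of $G$. After an arbitrarily small change of its initial
point it lies in $\eta \widetilde V_j$, for some $j$ and some
$\eta \in \pi_1(N)$, and its projection starts in $B$ and ends in
$\gamma B$.

This projection lies in $\eta A_j P$. So there are $a,a' \in A_j$
for which
$$
s = \eta a \in S, \qquad s' = \gamma^{-1} \eta a' \in S .
$$
Then $\gamma = s\, a^{-1} a' (s')^{-1}$, and we conclude that
$$
\pi_1(N) = \{1\} \cup \bigcup_{j=1}^m \ \bigcup_{s,s' \in S}
(s A_j s^{-1})\, s (s')^{-1} .
$$
By B.~H.~Neumann's lemma \cite{Neu}, if a group is a union of
finitely many cosets of subgroups, then one of these subgroups has
finite index. All the subgroups above are abelian, and the
proposition is proved.

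\medskip

Proposition 3 is statement ii) of Theorem 2. To obtain Corollary 2,
take the given leaf as $N$ and choose a tube inside the domain of
the system; no other leaf meets $N$.

To obtain Corollary 1, suppose that all leaves of an analytic
integrable system on $T^\ast N$ are compact. Cover the zero section
by finitely many of the sets $O'$ of Lemma 2. A leaf which meets
$O'$ cannot meet $\partial O$, so it lies in $O$. Thus all leaves
which meet the zero section lie in one compact set. This set lies in
the interior of a sufficiently large disc bundle, which is a tube
for a rescaled metric. Proposition 3 now contradicts the assumption
on $\pi_1(N)$.

\section{Small Lagrangian submanifolds and uniform approximation}

Givental \cite{Giv} proved that a closed nonorientable surface whose
Euler characteristic is negative and divisible by $4$ has a
Lagrangian embedding in $\R^4$. Multiply such a surface by $n-2$
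circles lying in the remaining coordinate planes. We obtain a closed
connected Lagrangian submanifold $N_0 \subset \R^{2n}$ whose
fundamental group grows exponentially.

\begin{proposition}
Every nonempty open subset of a symplectic manifold of dimension at
least $4$ contains tubes with arbitrarily large $v(g)$.
\end{proposition}

{\sl Proof of Proposition.}
By Darboux's theorem it suffices to consider a neighbourhood of the
origin in $\R^{2n}$. Let $\iota:\{|p|_{g_0} \leq 1\} \to \R^{2n}$
define a tube $W_0$ about $N_0$. For $\lambda>0$ the map
$$
(q,p) \mapsto \lambda\, \iota(q,\lambda^{-2}p)
$$
is a symplectomorphism of the unit disc bundle of the metric
$\lambda^4 g_0$ onto $\lambda W_0$. As $\lambda \to 0$, these tubes
shrink to the origin, and
$v(\lambda^4 g_0) = \lambda^{-2} v(g_0)$ tends to infinity. The
proposition is proved.

\medskip

Now let $\Omega$ and $C$ be as in Theorem 1. Define $\U$ as the set
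of continuous functions $H$ on $M$ for which there are a closed
connected Lagrangian submanifold $N$ and a tube $W \subset \Omega$
about it with
$$
\Big( \min_{\partial W} H - \max_N H \Big)\, v(g) > C .
\eqno{(5)}
$$
This set is open in the uniform topology.

\begin{proposition}
The set $\U$ has property iii) of Theorem 1. In particular, it is
dense.
\end{proposition}

{\sl Proof of Proposition.}
Choose a nonempty open subset of $\Omega$ on which the oscillation
of $H_0$ is less than $\varepsilon$. By Proposition 4 it contains a
tube $W$ with $\varepsilon\, v(g) > C$. Let $\beta:M \to [-1,1]$ be
a smooth compactly supported function equal to $-1$ on $N$ and to
$1$ on $\partial W$. Put $H_1 = H_0 + R\beta$. If
$\sup|H-H_1| \leq R-\varepsilon$, then
$$
\min_{\partial W} H - \max_N H \geq
2R - 2(R-\varepsilon) - \varepsilon = \varepsilon ,
$$
so $H$ satisfies (5). Since $R$ may be arbitrarily small, $\U$ is
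dense, and the proposition is proved.

\medskip

Statement ii) of Theorem 1 follows from (1) and (5).

Finally, let $H \in \U$ be analytic, and let $W$ be as in (5). Then
$v(g)>0$, so $\pi_1(N)$ is not virtually abelian. Suppose that
$H=F_1$ for an analytic integrable system on $\Omega$. By Theorem 2
some leaf meets both $N$ and $\partial W$. But $H$ is constant on
this leaf, whereas $\max_N H < \min_{\partial W} H$. This
contradiction gives statement i) and completes the proof of
Theorem 1.

\end{document}
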